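\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\eind}{\stackrel{d}{=}}
\newcommand{\vep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

\title{Necessary and Sufficient Conditions for Power Law Tails of\\
Branching Processes with Immigration\\ in a Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary law of a branching process with immigration in an
i.i.d.~random environment whose offspring mean satisfies Cram\'er's condition with
exponent $\kappa$. Basrak and Kevei gave sufficient conditions for its tail to be
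asymptotic to $Cx^{-\kappa}$. We find necessary and sufficient conditions, for every
$\kappa>0$. For $\kappa=1$ the power law persists beyond the $L\log L$ condition, and
its constant may then differ from the one given by Goldie's formula. We also give
a criterion for regular variation of the tail and identify the slowly varying factor.
For $\kappa<1$ we obtain exact asymptotics with no assumption on the offspring laws
other than on their means.
\end{abstract}

\section{Introduction and notation}

Branching processes with immigration in a random environment owe much of their
interest to Kesten, Kozlov and Spitzer \cite{KKS}, who used the case of geometric
offspring to count the backward steps of a random walk in a random environment.
General offspring and immigration laws were treated by Basrak and Kevei \cite{BK}.
Let $A$ and $B$ be generic offspring and immigration variables, $\xi$ the
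environment, and $m=\E[A\mid\xi]$. Theorem~1 of \cite{BK}, on which the limit theory
of that paper rests, says that under Cram\'er's condition \eqref{eq:cramer} below the
stationary law satisfies $\p(X>x)\sim Cx^{-\kappa}$, provided that
$\E A^\kappa+\E B^\kappa<\infty$ and
\begin{equation}\label{eq:old}
\begin{aligned}
&\E\big(m^{\kappa-1}\E[A^2\mid\xi]^{1/2}\big)<\infty\ \text{ or }\
\E A^{\kappa+\delta}<\infty \text{ for some }\delta>0, &&\text{if }\kappa>1,\\
&\E\big(\E[A^p\mid\xi]^{\kappa/p}\big)<\infty\ \text{ for some }p\in(1,2],
&&\text{if }\kappa\le1 .
\end{aligned}
\end{equation}
These assumptions serve to verify the integrability condition in Goldie's implicit
renewal theorem \cite{Goldie}. Later work concerns other regimes. Kevei \cite{Kevei}
treats $\E m^\kappa<1$ with regularly varying immigration, and Foss, Korshunov and
Palmowski \cite{FKP} treat heavy-tailed $\log m$. In the Cram\'er case we know of no
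weakening of \eqref{eq:old}, and of no converse.

The purpose of this article is to determine what is really needed. After preparations
in Section~\ref{sec:renewal}, we prove three theorems in Section~\ref{sec:tail}.
Theorem~\ref{thm:power} states that for $\kappa>1$ the power law holds if and only if
$\E A^\kappa+\E B^\kappa<\infty$. For $\kappa\le1$ and $\E B^\kappa<\infty$ it holds
if and only if
\[
\E[m^{\kappa-1}A\log^+A]<\infty\quad(\kappa<1),\qquad
\E[A;A>x]\log x\to a<\infty\quad(\kappa=1),
\]
and under these offspring conditions $\E B^\kappa<\infty$ is necessary in turn.
For $\kappa=1$ the constant is $\E B/(\E m\log m+a)$, so Goldie's formula fails
whenever $a>0$. Theorem~\ref{thm:RV} characterizes regular variation of the tail by
slow variation of a truncated moment. Theorem~\ref{thm:SH} gives the exact tail for
$\kappa<1$ and arbitrary offspring laws, when $m$ and $B$ have a moment of order
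larger than $\kappa$. In Section~\ref{sec:limit} we record the consequences for maxima
and sums. We do not treat arithmetic environments or the case
$\E m^\kappa\log m=\infty$. For $\kappa\le 1$ we also leave open what happens when the
offspring and immigration conditions fail together.

Several ingredients have precedents. The first condition above is the $L\log L$
condition of Tanny \cite{Tanny} for the tilted environment. The tilting, and a
sufficient condition of this type, appear in Afanasyev's work \cite{Afan} on the
maximum of the process without immigration. For the affine recursion with a regularly
varying additive term, the analogue of the immigration term in Theorem~\ref{thm:RV}
is due to Damek and Ko{\l}odziejek \cite{DK}, and truncated moments of perpetuities
were studied by Jakubowski and Szewczak \cite{JS}. The use of Wiener's theorem in
renewal theory is classical \cite[Chapter 9]{Rudin}, as are renewal arguments for
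Laplace transforms \cite{DL}. Level-dependent Cram\'er exponents, which we use in
Theorem~\ref{thm:SH}, occur in the work of Denisov, Korshunov and Wachtel \cite{DKW}
on asymptotically homogeneous Markov chains.

\medskip

We now fix the model. Given the environment $\xi$, the nonnegative integer-valued
variables $B,A,A_1,A_2,\ldots$ are independent, and $A,A_1,A_2,\ldots$ have a common
law with mean $m$. Put
\[
\theta\circ n=\sum_{i=1}^nA_i,\qquad \Psi(n)=\theta\circ n+B .
\]
The process is $X_{n}=\Psi_{n}(X_{n-1})$, where $(\xi_n,\theta_n,B_n)$ are
i.i.d.~copies of $(\xi,\theta,B)$, and $m_n$ and $\Psi_n$ are defined accordingly.
Throughout we assume that $\p(B>0)>0$, $\E\log^+B<\infty$, and that for some $\kappa>0$
\begin{equation}\label{eq:cramer}
\begin{gathered}
\E m^\kappa=1,\qquad \mu:=\E m^\kappa\log m<\infty,\\
\text{the law of $\log m$ given $m>0$ is nonarithmetic.}
\end{gathered}
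\end{equation}
Jensen's inequality gives $\mu>0$ and $\E m^\alpha<1$ for $0<\alpha<\kappa$. Hence
$\sum_i m_1\cdots m_{i-1}B_i<\infty$ a.s. This series is the conditional mean, given
the environment and the $B_i$, of $X=\sum_{i\ge1}\theta_1\circ\cdots\circ\theta_{i-1}\circ B_i$.
So $X$ is finite. Its law is the stationary law, which is unique since the progeny
of $X_0$ dies out, and
\begin{equation}\label{eq:fixed}
X\eind\Psi(X),\qquad X\text{ independent of }(\xi,\Psi).
\end{equation}
By \cite[Lemma 1]{BK}, for $0<\alpha<\kappa$,
\begin{equation}\label{eq:mom}
\E A^\alpha+\E B^\alpha<\infty\quad\Longrightarrow\quad\E X^\alpha<\infty .
\end{equation}
If also $\alpha\le1$, then $\E A^\alpha\le\E m^\alpha<\infty$ holds automatically.

For $U\ge0$ write $L_U(x)=\E(U\wedge x)^\kappa=\kappa\int_0^xy^{\kappa-1}\p(U>y)\,\dd y$,
and set
\[
L=L_B\quad\text{if }\kappa\le1,\qquad L=L_{A+B}\quad\text{if }\kappa>1 .
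\]
For $y>1$ we have
$(1-y^{-\kappa})(xy)^\kappa\p(U>xy)\le L_U(xy)-L_U(x)\le(xy)^\kappa\p(U>x)$. Thus, if
$\p(U>0)>0$,
\begin{equation}\label{eq:sv}
L_U\text{ is slowly varying}\iff x^\kappa\p(U>x)=o(L_U(x)).
\end{equation}
In particular, if $L$ is slowly varying (for instance, bounded), then \eqref{eq:mom}
shows that $\E X^\alpha<\infty$ for all $\alpha<\kappa$.

The variables $x,t,s$ are always linked by
\[
x=e^t=1/s ,
\]
unspecified limits are taken as $t\to\infty$, and $c$ is a positive constant which may
change from line to line. A function $\ell(t)$ is called \emph{flat} if $\ell(\log x)$
is slowly varying. We use the standard theorems on regular variation
\cite[Chapter 1]{BGT} freely. For a flat $\ell$, Potter's bound reads
$\ell(t+u)\le c\,e^{\eta|u|}\ell(t)$ for any fixed $\eta>0$ and large $t$, $t+u$.

Under $\p^*$ the environments are i.i.d.~with law $\E[m^\kappa;\xi\in\cdot\,]$.
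Put $S=\log m$ and $S_n=\log(m_1\cdots m_n)$, so that $\E^*S=\mu$. We need two standard
facts about a random walk with finite positive mean \cite{Feller}: the expected number
of visits to an interval of length one is uniformly bounded, and the overshoots over
positive levels are tight.

\section{Implicit renewal theory}\label{sec:renewal}

\subsection{A Tauberian lemma}

Let $Y\ge0$ be independent of $m$, with $\E Y^\alpha<\infty$ for some
$\alpha\in(0,\kappa)$. Define
\[
h(t)=x^\kappa\p(Y>x),\qquad H(t)=\int_{-\infty}^th(v)\,\dd v=\kappa^{-1}L_Y(x),
\]
\begin{equation}\label{eq:G}
G(t)=H(t)-\E^*H(t-S)=\kappa^{-1}\E\big[(Y\wedge x)^\kappa-(mY\wedge x)^\kappa\big].
\end{equation}
Then $G(t)=\E^*\int_0^Sh(t-u)\,\dd u$, that is, $G=h*k$, where $k(u)=\p^*(S>u)$ for
$u\ge0$ and $k(u)=-\p^*(S\le u)$ for $u<0$. The kernel $k$ is integrable,
$\int k=\mu$, and $|k(u)|\le e^{\kappa u}$ for $u<0$. The next lemma recovers $h$
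from $G$. Unlike Goldie's theorem, it does not require $G$ to have bounded variation.

\begin{lemma}\label{lem:taub}
\begin{itemize}
\item[(i)] There is a finite measure $V$ on $[-1,\infty)$, with
$\int e^{\gamma u}V(\dd u)<\infty$ for $\gamma<\kappa$, such that
$h(t)\le e^\kappa\int G(t+u)V(\dd u)$ for all $t$. In particular, if $\ell$ is flat and
$G\le c\ell$ eventually, then $h=O(\ell)$.
\item[(ii)] Let $\ell$ be flat, and suppose that $\ell$ is nondecreasing or that
$\E m^{\kappa+\delta}<\infty$ for some $\delta>0$. If $h=O(\ell)$ and
$G(t+u)-G(t)=o(\ell(t))$ for every $u$, then $\mu h=G+o(\ell)$.
\item[(iii)] If $h$ is flat, then $\liminf G/h\ge\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\tau=\min\{n:S_n>1\}$ and $V(\cdot)=\sum_{n\ge0}\p^*(-S_n\in\cdot\,,\,\tau>n)$.
For $0<\gamma<\kappa$ we have $\E^*e^{-\gamma S}=\E m^{\kappa-\gamma}<1$, which gives
the stated properties of $V$. By the definition of $G$,
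\[
H(t)=\E^*\sum_{n<\tau\wedge N}G(t-S_n)+\E^*H(t-S_{\tau\wedge N}).
\]
By Markov's inequality, $H(t)+|G(t)|\le ce^{\gamma t}$ on $\R$ with
$\gamma=\kappa-\alpha$. In particular
$\E^*[H(t-S_N);\tau>N]\le ce^{\gamma t}(\E m^{\alpha})^N\to0$. Letting $N\to\infty$,
\[
\int G(t+u)V(\dd u)=H(t)-\E^*H(t-S_\tau)\ge\int_{t-1}^th(v)\,\dd v\ge e^{-\kappa}h(t),
\]
because $e^{-\kappa v}h(v)$ is nonincreasing. The last assertion follows from Potter's
bound.

(ii) Let $t_n\to\infty$ and $h_n(u)=h(t_n+u)/\ell(t_n)$. Potter's bound and
$h(v)\le e^{\kappa v}$ give $h_n(u)\le ce^{\eta|u|}$ on $\R$ for any fixed $\eta>0$. If
$\ell$ is nondecreasing, then also $h_n(u)\le c$ for $u\le0$. Otherwise
$k(u)\le ce^{-\delta u}$ for $u>0$. In both cases $h_n(u-\cdot)k(\cdot)$ has an
integrable majorant for each $u$.

By Helly's theorem, along a subsequence $h_n\to f$ at the continuity points of $f$,
where $e^{-\kappa u}f(u)$ is nonincreasing. The limit $f$ is bounded by
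$\limsup h/\ell$. By dominated convergence $G(t_n+u)/\ell(t_n)\to(f*k)(u)$, and by
assumption this limit is a constant $K$. So $(f-K/\mu)*k=0$. The Fourier transform of
$k$ equals $\mu$ at $0$ and $(\E^*e^{i\omega S}-1)/(i\omega)$ at $\omega\ne0$, so it has
no zeros by \eqref{eq:cramer}. By Wiener's theorem the translates of $k$ span a dense
subspace of $L^1$. Hence $f=K/\mu$ a.e., and then everywhere by monotonicity. Thus
$\mu h_n(0)\to K=\lim G(t_n)/\ell(t_n)$ along the subsequence, which suffices.

(iii) In $G(t)/h(t)=\int k(u)h(t-u)/h(t)\,\dd u$, use Fatou's lemma on $u\ge0$, and
Potter's bound with dominated convergence on $u<0$.
\end{proof}

\subsection{Truncated moments}

For $\kappa>1$ we always take $Y=X$. In this case $\E X=\E B/(1-\E m)$.

\begin{lemma}\label{lem:big}
Let $\kappa>1$, and suppose that $\E X^\alpha<\infty$ for all $\alpha<\kappa$.
\begin{itemize}
\item[(i)] For $x\ge1$, $|G(t)|\le c\widehat L(x)$, where
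$\widehat L(x)=L(x)+x^{\kappa-1}\E(A-x)^+$.
\item[(ii)] If $L$ is bounded, then
$\kappa G(t)\to\sum_n\p(X=n)(\E\Psi(n)^\kappa-n^\kappa)\in(0,\infty)$.
\item[(iii)] If $L$ is slowly varying and unbounded, then
$\kappa G(t)\sim\E X\,L_A(x)+L_B(x)$. The right-hand side is slowly varying and of
the same order as $L(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $q(y)=(y\wedge x)^\kappa$. By \eqref{eq:fixed} and \eqref{eq:G},
\[
\kappa G(t)=\sum_n\p(X=n)\Delta_n(x),\qquad\Delta_n(x)=\E[q(\Psi(n))-q(mn)].
\]

(i) Write $Z=\Psi(n)-mn$ as
\[
Z=\sum_{i=1}^n\big(A_i\wedge x-\E[A\wedge x\mid\xi]\big)+\sum_{i=1}^n(A_i-x)^+
-n\E[(A-x)^+\mid\xi]+B ,
\]
and let $p=1\vee(\kappa/2)$. The expectations of $q(|\cdot|)$ of the four terms are at
most
\[
cn^pL_A(x),\qquad nx^\kappa\p(A>x),\qquad nx^{\kappa-1}\E(A-x)^+,\qquad L_B(x).
\]
The first bound is the Marcinkiewicz--Zygmund inequality given $\xi$, and the third
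uses $q(y)\le x^{\kappa-1}y$. Since $q(y+z)\le2^\kappa(q(y)+q(z))$, we get
$\E q(|Z|)\le c(n+1)^p\widehat L(x)$. The mean value theorem gives
\[
|q(mn+Z)-q(mn)|\le c\big[(mn)^{\kappa-1}(|Z|\wedge x)+q(|Z|)\big].
\]
By H\"older's inequality, $\E m^\kappa=1$ and $\widehat L(x)\ge L(1)>0$, we obtain
\begin{equation}\label{eq:dom}
|\Delta_n(x)|\le c(n+1)^\gamma\widehat L(x),\qquad
\gamma=\kappa-1+p/\kappa\in[p,\kappa).
\end{equation}
As $\E X^\gamma<\infty$, (i) follows.

If $L$ is slowly varying, then
$\E(A-x)^+\le\int_x^\infty y^{-\kappa}L(y)\,\dd y$, so $\widehat L=O(L)$ by
Karamata's theorem. By \eqref{eq:dom}, in (ii) and (iii) we may therefore divide by
$L(x)$ and pass to the limit term by term.

(ii) Here $\Delta_n(x)\to\E\Psi(n)^\kappa-n^\kappa$. By superadditivity and Jensen's
inequality, $\E\Psi(n)^\kappa\ge\E(\theta\circ n)^\kappa+\E B^\kappa\ge n^\kappa+\E B^\kappa$.

(iii) Fix $n\ge1$, denote $A_1,\ldots,A_n,B$ by $U_1,\ldots,U_{n+1}$, and let $U'$ be the
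second largest of them. For $i\le n$, $j\ne i$ and $\eta>0$, conditional independence and
Markov's inequality give
\[
\p(U_i\wedge U_j>y)\le\p(m>\eta y)+\eta\p(U_j>y).
\]
Hence $\E q(U_i\wedge U_j)\le\eta^{-\kappa}+\eta L(x)$, and so $\E q(U')=o(L(x))$. Since
$\max U_i\le\Psi(n)\le\max U_i+nU'$,
\[
\sum_iq(U_i)-nq(U')\le q(\Psi(n))\le(1+\eta)\sum_iq(U_i)+c_{\eta,n}\,q(U').
\]
As $\E q(mn)\le n^\kappa$, we get $\Delta_n(x)=nL_A(x)+L_B(x)+o(L(x))$, which is also
true for $n=0$. Finally, $L_A\vee L_B\le L\le2^\kappa(L_A+L_B)$, and by \eqref{eq:sv}
the increments of $L_A$ and $L_B$ between $x$ and $xy$ are $o(L(x))$ for fixed $y$.
\end{proof}

\subsection{Laplace transforms}

In this subsection $\kappa\le1$. Put
\[
\phi(s)=\E(1-e^{-sX}),\qquad
\lambda_\xi(s)=-\log\E[e^{-sA}\mid\xi]=ms\,(1-\vep_\xi(s)),
\]
with $\vep_\xi=0$ if $m=0$. The functions $\phi$ and $\lambda_\xi$ are concave and
nondecreasing, they vanish at $0$, and $\lambda'_\xi(0)=m$. So
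$\vep_\xi(s)\in[0,1)$ decreases to $0$ as $s\downarrow0$. Conditioning on $\xi$ in
\eqref{eq:fixed} gives
\begin{equation}\label{eq:lap}
\phi(s)=\E\phi(\lambda_\xi(s))+r(s)=\E\phi(ms)+r(s)-d(s),
\end{equation}
where
\[
r(s)=\E\big[(1-e^{-sB})(1-\phi(\lambda_\xi(s)))\big],\qquad
d(s)=\E[\phi(ms)-\phi(\lambda_\xi(s))].
\]
With $\beta(s)=\E(1-e^{-sB})$, monotonicity and concavity of $\phi$ give, for any $\eta>0$,
\begin{gather}
(1-\phi(\eta))\beta(s)-\p(ms>\eta)\le r(s)\le\beta(s),\label{eq:r}\\
\E[ms\,\phi'(ms)\vep_\xi(s)]\le d(s)\le\E[\phi(ms)\vep_\xi(s)].\label{eq:d}
\end{gather}
Let $\Lambda_0=s$ and $\Lambda_n=\lambda_{\xi_n}(\Lambda_{n-1})$. Since $r\ge0$, the
sequence $\phi(\Lambda_n)$ is a bounded supermartingale under $\p$. So for every stopping
time $\tau$
\begin{equation}\label{eq:super}
\phi(s)\ge\E[\phi(\Lambda_\tau);\tau<\infty].
\end{equation}

For $\kappa\le1$ we always take $Y=X/T$, where $T$ is an independent gamma variable with
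scale $1$ and shape $i$, with $i=1$ if $\kappa<1$ and $i=2$ if $\kappa=1$. Then
\[
\p(Y>x)=s^i\int_0^\infty e^{-sy}y^{i-1}\p(X>y)\,\dd y .
\]
Since $i>\kappa$, Karamata's Tauberian theorem and the monotone density theorem show
that $\p(X>x)$ is regularly varying with index $-\kappa$ if and only if $h$ is flat. In
that case
\begin{equation}\label{eq:transfer}
h(t)\sim\chi\,x^\kappa\p(X>x),\qquad\chi=\E T^{-\kappa}=\Gamma(i-\kappa).
\end{equation}
For $\kappa<1$ we have $h(t)=s^{-\kappa}\phi(s)$, and for $\kappa=1$ we have
$H(t)=\phi(s)/s$. Thus \eqref{eq:lap} gives $G=R-D$, where
\begin{equation}\label{eq:RD}
\begin{aligned}
R(t)&=\int_s^\infty\frac{r(v)}{v^{\kappa+1}}\,\dd v,&
D(t)&=\int_s^\infty\frac{d(v)}{v^{\kappa+1}}\,\dd v,&&\text{if }\kappa<1,\\
R(t)&=r(s)/s,& D(t)&=d(s)/s,&&\text{if }\kappa=1 .
\end{aligned}
\end{equation}
If $r$ is replaced by $\beta$, then in both cases $R(t)$ becomes
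$\kappa^{-1}L_{B/T}(x)=\kappa^{-1}\E[T^{-\kappa}L(xT)]$. Since
$L(xy)\le(1\vee y^\kappa)L(x)$, we conclude from \eqref{eq:r} that
\begin{equation}\label{eq:GL}
G(t)\le R(t)\le cL(x).
\end{equation}

The size of $D$ is governed by $\bar\vep(t)=\E^*\vep_\xi(s)$, which we now relate to the
offspring law. The expression $m^{\kappa-1}A$ is read as $0$ when $m=0$.

\begin{lemma}\label{lem:eps}
\begin{itemize}
\item[(i)] $\int_0^\infty\bar\vep(t)\,\dd t<\infty$ if and only if
$\E[m^{\kappa-1}A\log^+A]<\infty$.
\item[(ii)] Let $\kappa=1$ and $a\in[0,\infty)$. Then $t\bar\vep(t)\to a$ if and only if
$\E[A;A>x]\log x\to a$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g(y)=1-(1-e^{-y})/y$, so that $(1-1/y)^+\le g(y)\le y\wedge1$. On $\{m>0\}$, with
$\lambda=\lambda_\xi(s)\le ms$,
\begin{equation}\label{eq:g}
\frac{\E[Ag(sA)\mid\xi]}{m}-\vep_\xi(s)=\frac{\lambda-1+e^{-\lambda}}{ms}
\in[0,1\wedge ms].
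\end{equation}
The function $t\mapsto\E^*(1\wedge e^{S-t})$ is nonincreasing, and integrable on
$(0,\infty)$ because $\E^*S^+<\infty$. Hence it is $o(1/t)$. So in both statements we may
replace $\bar\vep(t)$ by $\E[m^{\kappa-1}Ag(sA)]$. Now (i) follows from
$|\int_0^\infty g(e^{-t}A)\,\dd t-\log^+A|\le1$ and $\E m^{\kappa-1}A=1$. For (ii), put
$\rho(x)=\E[A;A>x]$ and note that for every $\eta\in(0,1)$
\[
(1-x^{-\eta})\rho(x^{1+\eta})\le\E[Ag(A/x)]\le\rho(x^{1-\eta})+x^{-\eta}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:small}
Let $L$ be slowly varying and put $\ell(t)=L(e^t)$. Then $h=O(\ell)$. Moreover:
\begin{itemize}
\item[(i)] if $\kappa<1$, $\E[m^{\kappa-1}A\log^+A]<\infty$ and $L$ is unbounded, then
$G\sim\chi\ell/\kappa$;
\item[(ii)] if $\kappa=1$, then $G(t)+\bar\vep(t)H(t)\sim\ell(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:GL} and Lemma~\ref{lem:taub}(i), $h=O(\ell)$. As $\ell$ is nondecreasing,
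Potter's bound gives
\begin{equation}\label{eq:hb}
h(t+u)\le c\,\ell(t)e^{\kappa u^+/2},\qquad u\in\R,\ t\ge0 .
\end{equation}
By dominated convergence, $\E[T^{-\kappa}L(xT)]\sim\chi L(x)$. The term $\p(ms>\eta)$ in
\eqref{eq:r} contributes at most $\eta^{-\kappa}/\kappa$ to $R$ in case (i), and
$x\p(m>\eta x)=o(1)$ in case (ii). Letting $\eta\downarrow0$, we get
$R\sim\chi\ell/\kappa$ in both cases. It remains to estimate $D$.

(i) Let $\tilde\vep(v)=\E^*\vep_\xi(e^{-v}/m)$. This function is nonincreasing, and
$\int_0^\infty\tilde\vep\le\int_0^\infty\bar\vep+\E^*S^-<\infty$ by Lemma~\ref{lem:eps}.
By \eqref{eq:d} and $\p^*(S<-u)\le e^{-\kappa u}$,
\[
\begin{split}
D(t)&\le\E^*\int_{-\infty}^{t-S}h(v)\vep_\xi(e^{-v}/m)\,\dd v\\
&\le\int_{-\infty}^th(v)\tilde\vep(v)\,\dd v
+\int_0^\infty h(t+u)\min\{\tilde\vep(t),e^{-\kappa u}\}\,\dd u .
\end{split}
\]
The first integral is at most $c+c\int_0^t\ell(v)\tilde\vep(v)\,\dd v$, which is
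$o(\ell(t))$ because $\ell\uparrow\infty$. The second is $o(\ell(t))$ by \eqref{eq:hb}.

(ii) Write $\vep=\vep_\xi(s)=1-e^{-z}$. From $H(t)=\phi(s)/s$ we obtain
$D(t)=\E^*[H(t-S)-e^{-z}H(t-S+z)]$. Therefore, by \eqref{eq:hb},
\[
\begin{split}
|D(t)-\bar\vep(t)H(t)|
&\le\E^*\big[\vep|H(t-S)-H(t)|+e^{-z}(H(t-S+z)-H(t-S))\big]\\
&\le c\,\ell(t)\,\E^*\big[(\vep|S|+ze^{-z/2})e^{S^-/2}\big].
\end{split}
\]
Since $\vep\to0$, $z\to0$ and $\E^*[(1+|S|)e^{S^-/2}]<\infty$, this is $o(\ell(t))$.
\end{proof}

\subsection{A necessary condition}

The following lemma holds for every $\kappa>0$.

\begin{lemma}\label{lem:nec}
If $\p(X>x)$ is regularly varying with index $-\kappa$, then $L$ is slowly varying.
\end{lemma}

\begin{proof}
Choose $K$ with $p_K=\p(1\le X\le K)>0$. By \eqref{eq:fixed},
\[
\p(X>x)\ge p_K\,\p(A+B>x)+\p(\theta\circ X>x,\ X>K).
\]
We have $(\theta\circ n)/n\to m$ a.s. So, given $\xi$ and $(A_i)$ with $m>0$, the
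conditional probability of the last event is asymptotic to $m^\kappa\p(X>x)$. By Fatou's
lemma and $\E m^\kappa=1$, the last term is at least $(1-o(1))\p(X>x)$. Consequently
\begin{equation}\label{eq:negl}
x^\kappa\p(A+B>x)=o(h(t)).
\end{equation}
The function $h$ is flat and $\E X^\alpha<\infty$ for all $\alpha<\kappa$. If $\kappa\le1$,
then $G\le cL$ by \eqref{eq:GL}. If $\kappa>1$, then \eqref{eq:negl} and Karamata's theorem
give $x^{\kappa-1}\E(A-x)^+=o(h(t))$, so $G\le cL+o(h)$ by Lemma~\ref{lem:big}(i). In both
cases Lemma~\ref{lem:taub}(iii) yields $h(t)=O(L(x))$. Now apply \eqref{eq:negl} and
\eqref{eq:sv}.
\end{proof}

\section{Tail of the stationary distribution}\label{sec:tail}

\subsection{Power law}

Consider the following statements on the tail, the immigration and the offspring.
\begin{itemize}
\item[(P)] $\p(X>x)\sim Cx^{-\kappa}$ for some $C\in(0,\infty)$.
\item[(I)] $\E B^\kappa<\infty$.
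\item[(O)] $\begin{cases}
\E[m^{\kappa-1}A\log^+A]<\infty,&\text{if }\kappa<1,\\
a=\lim_{x\to\infty}\E[A;A>x]\log x\ \text{ exists and is finite},&\text{if }\kappa=1,\\
\E A^\kappa<\infty,&\text{if }\kappa>1.
\end{cases}$
\end{itemize}

\begin{theorem}\label{thm:power}
Assume \eqref{eq:cramer}. Any two of {\rm(P)}, {\rm(I)} and {\rm(O)} imply the third. For
$\kappa>1$, {\rm(P)} alone implies both {\rm(I)} and {\rm(O)}. When the three statements
hold,
\begin{equation}\label{eq:C}
C=\begin{cases}
\dfrac1{\kappa\mu}\displaystyle\sum_{n\ge0}\p(X=n)\big(\E\Psi(n)^\kappa-n^\kappa\big),
&\text{if }\kappa\ne1,\\[3mm]
\dfrac{\E B}{\mu+a},&\text{if }\kappa=1,
\end{cases}
\end{equation}
and the series converges absolutely. If $\kappa<1$, {\rm(I)} holds and {\rm(O)} fails,
then $\p(X>x)=o(x^{-\kappa})$.
\end{theorem}

\begin{proof}
Note first that under (P) the function $L$ is slowly varying by Lemma~\ref{lem:nec}.
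Moreover $h$ is then bounded, and so is $G=h*k$.

\emph{The case $\kappa>1$.} Conditions (I) and (O) together say that $L$ is bounded. If so,
Lemma~\ref{lem:big}(ii) and Lemma~\ref{lem:taub}(i), (ii) with $\ell=1$ give (P) and
\eqref{eq:C}. If (P) holds and $L$ is unbounded, then $G\to\infty$ by
Lemma~\ref{lem:big}(iii), a contradiction.

\emph{The case $\kappa=1$.} Assume (I). Then $h$ is bounded, and by Lemma~\ref{lem:small}(ii)
\begin{equation}\label{eq:one}
G(t)+\bar\vep(t)H(t)\to\E B .
\end{equation}
If (O) holds, then $G(t)=\E B-aH(t)/t+o(1)$ by Lemma~\ref{lem:eps}(ii). Since $H'=h$ is
bounded, $G(t+u)-G(t)\to0$ for every $u$. So Lemma~\ref{lem:taub}(ii) gives
\[
\mu h(t)+aH(t)/t\to\E B,\quad\text{that is,}\quad
\big(t^{a/\mu}H(t)\big)'\sim t^{a/\mu}\,\E B/\mu .
\]
Integrating, $H(t)/t\to\E B/(\mu+a)$. Substituting back, $h$ has the same limit. By
\eqref{eq:transfer} this proves (P) and \eqref{eq:C}.

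If instead (P) holds, then $h\to C$, $G\to\mu C$ and $H(t)\sim Ct$. By \eqref{eq:one},
$t\bar\vep(t)\to\E B/C-\mu$, and (O) follows from Lemma~\ref{lem:eps}(ii). Finally, under
(P) and (O) both $G$ and $\bar\vep H$ are bounded. Then $L$ is bounded by
Lemma~\ref{lem:small}(ii), which is (I).

\emph{The case $\kappa<1$.} If (P) and (O) hold, then $L$ is bounded by
Lemma~\ref{lem:small}(i), which is (I). From now on assume (I). The functions $R$ and $D$
are nondecreasing. By \eqref{eq:GL} and Lemma~\ref{lem:small}, $R$ and $h$ are bounded.
Hence $G=h*k$ is bounded, and so is $D=R-G$. Thus $G$ converges, and by
Lemma~\ref{lem:taub}(ii)
\[
h(t)\to\chi C,\qquad C:=G(\infty)/(\chi\mu)\in[0,\infty).
\]
This gives $x^\kappa\p(X>x)\to C$, by \eqref{eq:transfer} if $C>0$, and by
$\p(Y>x)\ge\p(T\le1)\p(X>x)$ if $C=0$. The series
\[
r(s)=\sum_n\p(X=n)\E\big[e^{-s\,\theta\circ n}-e^{-s\Psi(n)}\big],\quad
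d(s)=\sum_n\p(X=n)\E\big[e^{-s\,\theta\circ n}-e^{-smn}\big]
\]
have nonnegative terms, and $R(\infty),D(\infty)<\infty$. Integrating them with the help of
$\int_0^\infty(1-e^{-sy})s^{-\kappa-1}\dd s=\chi y^\kappa/\kappa$ gives \eqref{eq:C} and
the absolute convergence. It remains to show that $C>0$ if and only if
$\int_0^\infty\bar\vep<\infty$, which is (O) by Lemma~\ref{lem:eps}(i).

Suppose that $C>0$. Then $\phi(s)\sim\chi Cs^\kappa$, and the monotone density theorem
gives $v\phi'(v)\ge cv^\kappa$ on $(0,1]$. By \eqref{eq:d},
\[
\infty>D(\infty)\ge c\,\E^*\int_0^{1/m}\vep_\xi(v)\frac{\dd v}v
\ge c\Big(\int_0^\infty\bar\vep(t)\,\dd t-\E^*S^+\Big).
\]

Conversely, suppose that $\int_0^\infty\bar\vep<\infty$. For $t>t_1$ put
\[
\tau=\min\{n:S_n>t-t_1\},\qquad\Sigma=\sum_{n<\tau}\vep_{\xi_{n+1}}(se^{S_n}).
\]
We have $\Lambda_{n+1}=m_{n+1}\Lambda_n(1-\vep_{\xi_{n+1}}(\Lambda_n))$ and
$\Lambda_n\le se^{S_n}$. Since each $\vep_\xi$ is nondecreasing,
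$\Lambda_\tau\ge se^{S_\tau}\prod_{n<\tau}(1-\vep_{\xi_{n+1}}(se^{S_n}))\ge e^{-t_1}(1-\Sigma)$.
By the bound on the expected number of visits to unit intervals,
\[
\E^*\Sigma=\E^*\sum_{n<\tau}\bar\vep(t-S_n)\le c\sum_{j\ge0}\bar\vep(t_1+j).
\]
Fix $t_1$ so large that the right-hand side is at most $1/8$. Then fix $K$ such that
$\p^*(S_\tau>t-t_1+K)\le1/4$ for all $t>t_1$. The event
$\{\Sigma\le1/2,\ S_\tau\le t-t_1+K\}$ has $\p^*$-probability at least $1/2$. So by
\eqref{eq:super} and the change of measure,
\[
\phi(s)\ge\E^*\big[e^{-\kappa S_\tau}\phi(\Lambda_\tau)\big]
\ge\tfrac12e^{-\kappa(t-t_1+K)}\phi(e^{-t_1}/2)=cs^\kappa .
\]
Hence $C>0$.
\end{proof}

\begin{remark}
For $\kappa=1$ every difference $\E\Psi(n)-n$ equals $\E B$, so Goldie's formula gives
$C=\E B/\mu$, as in \cite{BK}. By Theorem~\ref{thm:power} this value is correct exactly
when $a=0$, a condition strictly weaker than $\E A\log^+A<\infty$. For $a>0$ the tail is
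still a pure power, with a smaller constant.
\end{remark}

\subsection{Regular variation}

We turn to infinite moments of order $\kappa$. No regularity is imposed on the tails of
$A$ and $B$ themselves.

\begin{theorem}\label{thm:RV}
Assume \eqref{eq:cramer}. If $\kappa\le1$, assume also {\rm(O)}, with $a=0$ in the case
$\kappa=1$. Then $\p(X>x)$ is regularly varying with index $-\kappa$ if and only if $L$ is
slowly varying. If $L$ is slowly varying and unbounded, then
\[
\p(X>x)\sim\frac{1}{\kappa\mu\,x^\kappa}\times
\begin{cases}
\E(B\wedge x)^\kappa,&\text{if }\kappa\le1,\\[1mm]
\E(B\wedge x)^\kappa+\dfrac{\E B}{1-\E m}\,\E(A\wedge x)^\kappa,&\text{if }\kappa>1 .
\end{cases}
\]
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:nec}, and bounded $L$ is covered by Theorem~\ref{thm:power}.
Let $L$ be slowly varying and unbounded, and put $\ell(t)=L(e^t)$. The asymptotics of $G$
are given by Lemma~\ref{lem:big}(iii) for $\kappa>1$, and by Lemma~\ref{lem:small}(i) for
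$\kappa<1$. For $\kappa=1$ we have $H(t)=O(t\ell(t))$ and $\bar\vep(t)=o(1/t)$, so
$G\sim\ell$ by Lemma~\ref{lem:small}(ii). In all cases $G$ is flat and of the same order
as $\ell$. Lemma~\ref{lem:taub}(i), (ii) give $h\sim G/\mu$. For $\kappa\le1$ we conclude
with \eqref{eq:transfer}.
\end{proof}

\begin{remark}
If $\kappa>1$, $\p(A>x)\sim c_Ax^{-\kappa}$ and $\E B^\kappa<\infty$, then
$\p(X>x)\sim c_A\mu^{-1}\E X\,x^{-\kappa}\log x$. A factor $\log x$ also appears if the
offspring laws are as in the theorem, with $\E A^\kappa<\infty$, and $\p(B=2^j)$ is
proportional to $2^{-j\kappa}$, although the tail of $B$ is then not regularly varying.
\end{remark}

\subsection{Removing the $L\log L$ condition}

If $\kappa<1$ and (O) fails, the tail is lighter than $x^{-\kappa}$. We now find it
exactly. Suppose that
\begin{equation}\label{eq:delta}
\kappa<1,\qquad\E m^{\kappa+\delta}+\E B^{\kappa+\delta}<\infty\quad\text{for some }\delta>0 .
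\end{equation}
We may take $\delta<\kappa\wedge(1-\kappa)$, and we put $\eta=\delta/2$. Let
\[
M_t=M_t(\xi)=-e^t\log\E\big[\exp(-e^{-t}A)\mid\xi\big]=\lambda_\xi(s)/s .
\]
Then $M_t\uparrow m$ as $t\to\infty$. Since $\E m^{\kappa+\eta}>1$, there is $t_0\ge0$ such
that $\E M_t^\kappa\le1<\E M_t^{\kappa+\eta}$ for $t\ge t_0$. For such $t$ the variable
$M_t$ is not constant, so Lyapunov's inequality shows that
\[
\E M_t^{\kappa_t}=1
\]
has a unique solution $\kappa_t\in[\kappa,\kappa+\eta]$, and that
$\kappa_t\downarrow\kappa$.

\begin{theorem}\label{thm:SH}
Assume \eqref{eq:cramer} and \eqref{eq:delta}. Then, for some $C\in(0,\infty)$,
\[
\p(X>x)\sim C\exp\Big(-\int_{t_0}^{\log x}\kappa_t\,\dd t\Big).
\]
In particular, the tail is regularly varying with index $-\kappa$, whatever the offspring
laws are.
\end{theorem}

\begin{proof}
\emph{Step 1: an a priori bound.} Let $t\ge t'\ge t_0$. As long as $\Lambda_n\le e^{-t'}$,
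we have $\Lambda_{n+1}\ge\Lambda_nM_{t_0}(\xi_{n+1})$. So \eqref{eq:super} gives
\[
\phi(s)\ge\phi(e^{-t'})\,\p\Big(\prod_{i\le n}M_{t_0}(\xi_i)>e^{t-t'}\text{ for some }n\Big)
\ge c\,\phi(e^{-t'})\,e^{-\kappa_{t_0}(t-t')} .
\]
The last inequality is Cram\'er's lower bound: after tilting by $M_{t_0}^{\kappa_{t_0}}$,
the walk with steps $\log M_{t_0}$ has finite positive mean, hence tight overshoots. As
$\phi$ is nondecreasing and at most $1$, it follows that
\begin{equation}\label{eq:apriori}
\phi(sy)\le c\,(1\vee y^{\kappa+\eta})\,\phi(s),\qquad y>0,\ t\ge t_0 .
\end{equation}
Taking $y=1/s$ gives $\phi(s)\ge cs^{\kappa+\eta}$. Hence, by \eqref{eq:r}, \eqref{eq:d}
and dominated convergence,
\begin{equation}\label{eq:rd}
r(s)\le cs^{\kappa+\delta}\le cs^\eta\phi(s),\qquad
d(s)\le c\,\phi(s)\,\E[(1\vee m^{\kappa+\eta})\vep_\xi(s)]=o(\phi(s)).
\end{equation}

\emph{Step 2: regular variation.} By \eqref{eq:RD}, $G'(t)=s^{-\kappa}(r(s)-d(s))$. So
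$G'=o(h)$ and $G'(t)\le ce^{-\delta t}$, while $h(t)\ge ce^{-\eta t}$. It follows that
$G(t+u)\le G(t)+o(h(t))$ uniformly in $u\ge-1$. For $u\ge0$ this comes from the second
bound on $G'$, and for $u\in[-1,0]$ from the first one and \eqref{eq:apriori}. By
Lemma~\ref{lem:taub}(i), $h\le cG$ eventually. Then $G>0$ and $G'=o(G)$, so $G$ is flat.
Lemma~\ref{lem:taub}(ii) with $\ell=G$ gives $h\sim G/\mu$, so $h$ is flat too. By Potter's
bound for $y<1$, and \eqref{eq:apriori} for $y\ge1$, we now have for large $t$
\[
\phi(sy)\le c\,w(y)\phi(s),\qquad w(y)=\max\{y^{\kappa-\eta},y^{\kappa+\eta}\},\quad y>0 .
\]

\emph{Step 3: exact asymptotics.} For $p\in[\kappa,\kappa+\eta]$ and $y>0$ define
\[
F(s,y,p)=\int_1^y(y/z)^p\phi(sz)\frac{\dd z}z,\qquad F(s,0,p)=0 .
\]
Differentiation gives
\begin{equation}\label{eq:der}
s\,\partial_sF=pF+\phi(sy)-y^p\phi(s),\qquad y\,\partial_yF=pF+\phi(sy).
\end{equation}
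For $z$ between $1$ and $y$ we have $(y/z)^pw(z)\le w(y/z)w(z)=w(y)$. Therefore
\begin{equation}\label{eq:Fb}
\begin{gathered}
|F|\le c\,\phi(s)w(y)|\log y|,\qquad|\partial_pF|\le c\,\phi(s)w(y)\log^2y,\\
|\partial_yF|+\partial_y\phi(sy)\le c\,\phi(s)\,\Omega'(y),\qquad
\Omega(y):=\int_0^yw(z)(1+|\log z|)\frac{\dd z}z ,
\end{gathered}
\end{equation}
where we also used $v\phi'(v)\le\phi(v)$. On $(0,m]$ the functions $\Omega(y)$ and
$w(y)(1+\log^2y)$ are bounded by the integrable variable $c(1+m^{\kappa+\delta})$. By
monotonicity the nonnegative numbers
\[
\omega_n=e^{-\eta n}+(\kappa_n-\kappa_{n+1})+\E[\Omega(M_{n+1})-\Omega(M_n)]
\]
are therefore summable.

For large integers $n$ and $t\in[n,n+1]$ put $J_n(t)=\E F(s,M_n,\kappa_n)$. Since
$\phi(sz)/\phi(s)\to z^\kappa$ locally uniformly, dominated convergence gives
\begin{equation}\label{eq:J}
J_n(t)/\phi(s)\to\E m^\kappa\log m=\mu,\qquad\text{uniformly in }t\in[n,n+1].
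\end{equation}
By \eqref{eq:der}, $\E M_n^{\kappa_n}=1$ and \eqref{eq:lap},
\[
J_n'(t)+\kappa_nJ_n(t)=\phi(s)-\E\phi(sM_n)=r(s)+\E[\phi(sM_t)-\phi(sM_n)].
\]
As $M_n\le M_t\le M_{n+1}$, the right-hand side is $O(\omega_n\phi(s))$ by \eqref{eq:rd}
and \eqref{eq:Fb}. Again by \eqref{eq:Fb},
$J_{n+1}(n+1)-J_n(n+1)=O(\omega_n\phi(e^{-n-1}))$. In view of \eqref{eq:J}, these two
estimates give
\[
\log J_{n+1}(n+1)-\log J_n(n)=-\kappa_n+O(\omega_n)
=-\int_n^{n+1}\kappa_v\,\dd v+O(\omega_n).
\]
Summing over $n$ and using \eqref{eq:J}, we see that
$\phi(e^{-t})\exp(\int_{t_0}^t\kappa_v\,\dd v)$ has a limit in $(0,\infty)$ along the
integers. This function is flat, so it has the same limit along the reals. The claim now
follows from \eqref{eq:transfer}.
\end{proof}

\begin{example}
Let $\p(Z=n)=c_0/(n\log n)^2$ for $n\ge2$, where $c_0$ is the normalizing constant, and
put $a=c_0/\E Z$. Let $B=1$. Given $\xi$, let $A$ be a copy of $Z$ with probability
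$p(\xi)$, and $0$ otherwise. Choose the law of $p(\xi)$ so that $m=p(\xi)\E Z$ satisfies
\eqref{eq:cramer} with $\kappa\le1$. Both \eqref{eq:old} and the $L\log L$ condition fail.

If $\kappa=1$, then $\E[A;A>x]\sim a/\log x$, and Theorem~\ref{thm:power} gives
\[
\p(X>x)\sim\frac1{(\mu+a)\,x}.
\]
Let $\kappa<1$. Since $m$ is bounded, \eqref{eq:g} shows that, uniformly on $\{m>0\}$,
\[
\vep_\xi(s)=\E[Zg(sZ)]/\E Z+O(s)=a/t+O(t^{-2}).
\]
Thus $\E m^{\kappa_t}=1+a\kappa_t/t+O(t^{-2})$, and so
$\kappa_t=\kappa+a\kappa/(\mu t)+O(t^{-2})$. Theorem~\ref{thm:SH} gives
\[
\p(X>x)\sim C\,x^{-\kappa}(\log x)^{-a\kappa/\mu}.
\]
So the same offspring tail changes only the constant when $\kappa=1$, but changes the
order of decay when $\kappa<1$.
\end{example}

\section{Partial maxima and partial sums}\label{sec:limit}

Kevei \cite[Section 1]{Kevei} observed that the proofs of the tail process, point process
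and stable limit theorems in \cite[Theorems 3--5]{BK} use only the regular variation of
$\p(X>x)$ and the moment bounds $\E m^\alpha<1$, $\E B^\alpha<\infty$. In our setting
regular variation gives these bounds for every $\alpha<\kappa$, because
$\E B^\alpha\le\E X^\alpha$. The drift inequality needed in those proofs is
$\E\Psi(n)^\alpha\le n^\alpha\E m^\alpha+\E B^\alpha$ for $\alpha\le1$, which follows from
subadditivity and Jensen's inequality. Those theorems therefore apply whenever one of
Theorems~\ref{thm:power}--\ref{thm:SH} yields a regularly varying tail, and they give the
following.

\begin{corollary}
Assume \eqref{eq:cramer} and one of the following: {\rm(I)} and {\rm(O)}; the hypotheses of
Theorem~\ref{thm:RV} with $L$ slowly varying; or \eqref{eq:delta}. Choose $a_n$ with
$n\p(X>a_n)\to1$. Then, for every initial distribution and every $y>0$,
\[
\p\Big(\max_{j\le n}X_j\le a_ny\Big)\to e^{-\vartheta y^{-\kappa}},\qquad
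\vartheta=\E\Big(1-\sup_{n\ge1}(m_1\cdots m_n)^\kappa\Big)^+ .
\]
If $\kappa<2$, then $a_n^{-1}(X_1+\cdots+X_n-nb_n)$ converges in distribution to a
$\kappa$-stable law, where $b_n=0$ for $\kappa<1$ and $b_n=\E[X;X\le a_n]$ for
$1\le\kappa<2$.
\end{corollary}

In particular, under \eqref{eq:cramer} and \eqref{eq:delta} the partial sums have a stable
limit with no further condition on the offspring laws.

\end{document}
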